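\documentclass[a4paper,english]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tJ}{\widetilde J}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\Adm}{\mathrm{Adm}(\mu)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gc}{\overline G{}'_c}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lag}{Lag}

\begin{document}

\title[Supersingular strata via lattice chains]
{Supersingular Kottwitz-Rapoport strata\\ and Ekedahl-Oort strata via lattice chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
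G\"ortz and Hoeve proved that a Kottwitz-Rapoport stratum in a Siegel moduli
space with parahoric level structure is supersingular if and only if it is
superspecial. We give a short proof by semilinear algebra, for all levels at
once. It rests on iterating a self-map of the index set of the lattice chain.
In the same language we derive their description of these strata by
Deligne-Lusztig varieties and their two theorems on Ekedahl-Oort strata.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A_g$ be the Siegel moduli space in characteristic $p$, and let $\A_J$ be
its analogue with parahoric level structure of type
$J\subseteq I=\{0,\dots,g\}$. The first space carries the Ekedahl-Oort (EO)
stratification and the second the Kottwitz-Rapoport (KR) stratification. The
strata that lie in the supersingular locus were related to Deligne-Lusztig
varieties by G\"ortz and Yu \cite{GY1,GY2} for $\A_I$ and by Hoeve \cite{Ho}
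for $\A_g$. Building on these papers, G\"ortz and Hoeve \cite{GH} obtained
three main results. We prove all three, for every $p$, $g$ and $J$:

\begin{enumerate}
\item The supersingular KR strata of $\A_J$ are exactly the superspecial ones
(theorem \ref{thm:main}), and each is a finite disjoint union of copies of a
Deligne-Lusztig variety (theorem \ref{thm:DL}). These are theorems 4.5 and 4.3
of \cite{GH}.
\item The canonical filtration identifies every EO stratum with a parahoric KR
stratum (theorem \ref{thm:EO}; theorem 5.3 of \cite{GH}).
\item The Deligne-Lusztig descriptions in $\A_I$ and in $\A_g$ commute with
the projection $\A_I\to\A_g$ (theorem \ref{thm:comp}; theorem 3.4 of
\cite{GH}).
\end{enumerate}

The deep assertion here is that a supersingular stratum is superspecial. In
\cite{GH} it is deduced from the irreducibility of the other strata. That
argument needs the connectedness theorems of \cite{GY2}, which depend on the
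quasi-affineness of KR strata, together with the normality of affine Schubert
varieties and the reducibility of supersingular EO strata. The shortest route we
know in the later literature is the criterion of G\"ortz, He and Nie
\cite[Prop.~5.6]{GHN} for an Iwahori double coset to be basic; see Wang
\cite{Wa} for its application to $\A_I$ and $\A_g$. There one passes to the
closure of the double coset in the $p$-adic loop group, finds a twisted Coxeter
element in it, and applies the theorem of He and Nie that such elements are
straight \cite[Prop.~3.1]{HN}.

Our proof uses none of these results. Like the second route, it passes from
isocrystals to abelian varieties by a classical existence theorem (section
\ref{sec:exist}). The rest consists of two short lemmas and an induction. To a
stratum we attach a function $f$: among the members of the lattice chain, the
smallest one that contains $VM_j$ is $M_{f(j)}$. We show that the obvious
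estimate $V^nM_j\subseteq M_{f^n(j)}$ is sharp at some point of the stratum,
because a nonzero polynomial takes a nonzero value. On a supersingular stratum
$f$ must then advance by $g$ on average. It never advances by more than $g$, so
eventually it advances by exactly $g$, and this is superspeciality. In contrast
to \cite{GHN}, we treat only the symplectic group.

The new step is proposition \ref{prop:key}. Lemma \ref{lem:bound} is a
standard estimate, see \cite[Prop.~2.17]{RZ}. The idea of reading off a first
slope from the iterates of a map on an index set appears, for EO strata, in
Harashita's paper \cite{Ha1}. For the remaining assertions we claim only a more
direct arrangement, which does not assume the isomorphisms of \cite{GY1} and
\cite{Ho} but recovers them. The map in proposition \ref{prop:fibre} is that
of \cite{GY1}, and we study it through subgroups of $\alpha_p^n$, as in
\cite{LO} and \cite{Ho}. Section \ref{sec:EO} is the argument of \cite{GH},
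condensed into one identity of lattices.

\section{Preliminaries and notation}

Let $k$ be an algebraic closure of $\mathbb F_p$, let $\OO$ be its ring of Witt
vectors, and let $\sigma$ be the Frobenius of $\OO$. Points are $k$-valued
unless we say otherwise. Strata and Deligne-Lusztig varieties are reduced
schemes.

\subsection{The symplectic group}

Let $N$ be the symplectic space over $\OO[1/p]$ with basis $e_1,\dots,e_{2g}$,
where $\langle e_i,e_{2g+1-i}\rangle=1$ for $i\le g$ and
$\langle e_i,e_{i'}\rangle=0$ for $i+i'\ne 2g+1$. Define $e_i$ for all $i\in\Z$
by $e_{i+2g}=pe_i$, and let $L_j$ be the lattice spanned by the $e_i$ with
$i>j$. Then
\[
L_{j+2g}=pL_j,\qquad L_j^\vee=L_{-j},\qquad
L_{j'}\subseteq L_j\text{ has colength }j'-j\quad(j\le j').
\]
For nonempty $J\subseteq I$ put $\tJ=\pm J+2g\Z$. A \emph{chain of type $J$} is
a family of lattices indexed by $\tJ$ with these three properties. Every such
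chain is isometric to $(L_j)_{j\in\tJ}$.

The extended affine Weyl group of $\mathrm{GSp}_{2g}$ acts, through monomial
matrices, on the lattices spanned by some of the $e_i$. As in \cite{GH}, $W_J$
is generated by the simple reflections $s_i$ with $i\notin J$. It is the
stabilizer of $(L_j)_{j\in\tJ}$. We view $W_g=W_{\{0\}}$ as the group of
permutations of $\{1,\dots,2g\}$ that commute with $i\mapsto 2g+1-i$, and $W_c$
as the subgroup fixing $1,\dots,g-c$. An element $w\in W_g$ is \emph{final} if
$w(1)<\dots<w(g)$.

Every element $x$ of the admissible set $\Adm$ satisfies
\begin{equation}\label{eq:adm}
pL_j\subseteq xL_j\subseteq L_j,\qquad \dim_k L_j/xL_j=g,\qquad
(xL_j)^\vee=p^{-1}xL_{-j}.
\end{equation}
The element $\tau\in\Adm$ of length zero is given by $\tau L_j=L_{j+g}$.

\subsection{Deligne-Lusztig varieties}

Let $G$ be a connected reductive group over $k$ with a Frobenius map $\sigma'$.
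We write $X_{G,K}(\overline v,\sigma')$ for the variety of parabolic subgroups
$P$ of type $K$ whose relative position $\inv(P,\sigma'P)$ is the double coset
$\overline v$. For Borel subgroups we write $X_G(v,\sigma')$. For final
$w\in W_c$, the \emph{fine} Deligne-Lusztig variety $X'(w^{-1})$ is the image of
$X_{\Sp_{2c}}(w^{-1},\sigma^2)$ in the Lagrangian Grassmannian. It is locally
closed. For the agreement with the definition by successive refinements used
in \cite{Ho,GH}, see \cite{He}.

\subsection{Moduli spaces with parahoric level structure}

We refer to \cite{RZ} and \cite[section 2]{GY1}. The scheme $\A_J$ classifies
periodic, self-dual, polarized chains $(A_j)_{j\in\tJ}$ of $g$-dimensional
abelian schemes, where $A_j\to A_{j'}$ has degree $p^{j'-j}$. A full level
structure of level at least $3$ and prime to $p$ is understood. The projections
$\pi_{J,J'}\colon\A_{J'}\to\A_J$ for $J\subseteq J'$ are proper and surjective.
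We have $\A_g=\A_{\{0\}}$ and put $\pi=\pi_{\{0\},I}$.

The contravariant Dieudonn\'e modules $M_j=H^1_{\mathrm{cris}}(A_j)$ of a point
form a chain of type $J$, and the Hodge filtration is $\omega(A_j)=VM_j/pM_j$.
For $x\in\Adm$ with double coset $\overline x=W_JxW_J$, the point lies in the
KR stratum $\A_{J,\overline x}$ if and only if its isocrystal admits an
isometry with $N$ under which
\begin{equation}\label{eq:KR}
M_j=L_j\quad\text{and}\quad VM_j=xL_j\qquad\text{for all }j\in\tJ.
\end{equation}
The stratum $\A_{I,\tau}$ is finite.

\subsection{Existence of abelian varieties}\label{sec:exist}

Let $V$ be a $\sigma^{-1}$-linear bijection of $N$ with slopes in $[0,1]$ such
that
\begin{equation}\label{eq:V}
\langle Vu,Vv\rangle=p\,\sigma^{-1}\langle u,v\rangle ,
\end{equation}
and put $F=pV^{-1}$. Then $(N,F,\langle\,,\rangle)$ is the polarized isocrystal
of a principally polarized abelian variety over $k$. This combines two
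classical facts. Every symmetric Newton polygon occurs in $\A_g$ (Manin's
conjecture, a consequence of Honda-Tate theory; see also
\cite[section 5]{Oo1}). And a polarized isocrystal over $k$ is determined by
its Newton polygon: the parts of slopes $\lambda$ and $1-\lambda$ are dual to
each other, and the part of slope $1/2$ amounts to a quaternion hermitian space
over $\mathbb Q_p$, which is determined by its dimension.

Lattices stable under $F$ and $V$ correspond to $p$-power quasi-isogenies. So
every chain of type $J$ of such lattices in $N$ comes from a point of $\A_J$.

\subsection{Ekedahl-Oort strata}\label{sec:oort}

For $A\in\A_g$ and a subgroup scheme $H\subseteq A[p]$, let $H^\perp$ be the
annihilator of $H$ under the Weil pairing and put
$H^+=F^{-1}(H^{(p)})\cap A[p]$. The \emph{canonical filtration} consists of the
subgroups obtained from $0$ by these two operations. Two points lie in the same
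EO stratum if and only if they have the same \emph{canonical type}, that is, the
same set of pairs of orders $(|H|,|H^+|)$ as $H$ runs through the canonical
filtration \cite{Oo2}. The strata are labelled by the final elements in such a
way that $\EO_w=\pi(\A_{I,w\tau})$, see \cite{EG} and \cite[section 9]{GY2}.

\section{Supersingular KR strata}

Fix $J$ and $x\in\Adm$.

\begin{defn}[\cite{GH}]
The stratum $\A_{J,\overline x}$ is \emph{supersingular} if all its points are.
It is \emph{superspecial} if
$W_JxW_J\cap\Adm\subseteq W_{\{c,g-c\}}\tau$ for some $c\in I$.
\end{defn}

\subsection{The classification}

Let $C$ be the set of $\sigma^{-1}$-linear bijections $V$ of $N$ that satisfy
\eqref{eq:V} and $VL_j=xL_j$ for all $j\in\tJ$. It contains $\dot x\sigma^{-1}$,
where $\dot x$ is a monomial representative of $x$ with multiplier $p$. By
\eqref{eq:adm} and section \ref{sec:exist}, every $V\in C$ comes from a point
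of $\A_{J,\overline x}$. For $j\in\tJ$ and $0\ne u\in N$ define
\[
f(j)=\max\{m\in\tJ : xL_j\subseteq L_m\},\qquad
\lev(u)=\max\{m\in\tJ : u\in L_m\}.
\]
Comparing colengths in $L_j$ gives
\begin{equation}\label{eq:f}
j\le f(j)\le j+g,\qquad\text{and}\qquad f(j)=j+g\ \Longrightarrow\ xL_j=L_{j+g}.
\end{equation}

\begin{lem}\label{lem:bound}
A supersingular Dieudonn\'e module $M$ of rank $2g$ satisfies
$V^{2n}M\subseteq p^{n-2g}M$ for all $n\ge0$.
\end{lem}

\begin{proof}
The operator $\Phi=p^{-1}V^2$ fixes a basis of $M[1/p]$, so
$M'=\sum_{n\ge0}\Phi^nM$ is a lattice. Let $U_r$ be the image of
$M+\dots+\Phi^rM$ in $M'/pM'$. Since $U_{r+1}=U_0+\Phi U_r$, these spaces grow
strictly until they become constant. Hence $U_{2g}=M'/pM'$, and Nakayama's
lemma gives $M'=M+\dots+\Phi^{2g}M\subseteq p^{-2g}M$.
\end{proof}

Call $Y\in\mathfrak{sp}(N)$ \emph{elementary} if $Y^2=0$ and
$YL_j\subseteq L_j$ for all $j\in\tJ$. For $t\in\OO$ the map $1+tY$ is then an
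isometry that fixes these lattices, so $V\in C$ implies $V(1+tY)\in C$.

\begin{lem}\label{lem:span}
If $\lev(u)=m$, then $L_m$ is spanned by $u$ and the vectors $Yu$ with $Y$
elementary.
\end{lem}

\begin{proof}
After scaling by a unit we have $u\equiv e_i\bmod L_i$ for some $i$. Then $m$ is
the largest element of $\tJ$ less than $i$, so $m<i\le m+2g$. Let $i'\ne i$ be
another integer in this range. There is a root vector $Y\in\mathfrak{sp}(N)$
with $Y^2=0$ and
\[
Ye_i=e_{i'},\qquad Ye_{1-i'}=\pm e_{1-i},\qquad
Ye_r=0\quad\text{for }r\not\equiv i,\,1-i'\bmod 2g .
\]
(If $i\equiv1-i'$, the root is long and the first two formulas coincide.) For
$j\in\tJ$, the inequality $i>j$ implies $i'>j$. Applying this to $-j$, we see
that $1-i'>j$ implies $1-i>j$. So $Y$ is elementary. It shifts indices by
$i'-i$, whence $Yu\equiv e_{i'}\bmod L_{i'}$. Thus $u$ and these $2g-1$ vectors
$Yu$ form a triangular basis of $L_m/pL_m$.
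\end{proof}

Every $V\in C$ maps $L_j$ into $L_{f(j)}$, so $V^nL_j\subseteq L_{f^n(j)}$. We
show that this cannot be improved.

\begin{prop}\label{prop:key}
For $j\in\tJ$ and $n\ge0$ there are $V\in C$ and $v\in L_j$ with
$\lev(V^nv)=f^n(j)$.
\end{prop}

\begin{proof}
For $n=0$ take $v=e_{j+1}$. Suppose that $u=V^nv$ has level $m=f^n(j)$, and let
$m'$ be the successor of $f(m)$ in $\tJ$. By the definition of $f$ we have
$VL_m\not\subseteq L_{m'}$. If $Vu\notin L_{m'}$, we are done. Otherwise lemma
\ref{lem:span} gives an elementary $Y$ with $VYu\notin L_{m'}$. Put
$V_t=V(1+tY)\in C$ and expand:
\[
V_t^{\,n+1}v=\sum_{\epsilon\in\{0,1\}^{n+1}}
\Bigl(\prod_{r=1}^{n+1}\sigma^{-r}(t)^{\epsilon_r}\Bigr)\,v_\epsilon,
\qquad
v_\epsilon=VY^{\epsilon_1}\cdots VY^{\epsilon_{n+1}}v\in L_{f(m)} .
\]
Read this in the $k$-vector space $L_{f(m)}/L_{m'}$, and write the residue class
of $t$ as $s^{p^{n+1}}$ with $s\in k$. We get a polynomial in $s$ in which
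$v_\epsilon$ occurs with the exponent $\sum_r\epsilon_rp^{n+1-r}$. These
exponents are pairwise distinct, and the coefficient $v_{(1,0,\dots,0)}=VYu$ is
nonzero. As $k$ is infinite, the polynomial takes a nonzero value. For a
corresponding $t$, the vector $V_t^{\,n+1}v$ has level $f(m)=f^{n+1}(j)$.
\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\A_{J,\overline x}$ is supersingular;
\item[(b)] there is a $c\le g/2$ with $c,g-c\in J$ and
$x\in W_{\{c,g-c\}}\tau$;
\item[(c)] $\A_{J,\overline x}$ is superspecial.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a) and pick $j\in\tJ$. By lemma \ref{lem:bound}, every $V\in C$
satisfies $V^{2n}L_j\subseteq L_{j+2g(n-2g)}$. So proposition \ref{prop:key}
gives
\[
f^{2n}(j)-2ng\ \ge\ j-4g^2\qquad\text{for all }n\ge0 .
\]
By \eqref{eq:f} the sequence of integers $f^n(j)-ng$ is non-increasing. It is
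therefore eventually constant, and we find $m\in\tJ$ with $f(m)=m+g$ and
$f(m+g)=m+2g$. By \eqref{eq:f}, periodicity and duality, every
$a\in\pm m+g\Z$ lies in $\tJ$ and satisfies $xL_a=L_{a+g}=\tau L_a$. This is
(b), for the integer $0\le c\le g/2$ with $c\equiv\pm m\bmod g$.

Assume (b). The group $W_{\{c,g-c\}}$ contains $W_J$ and is normalized by
$\tau$. So $W_JxW_J\subseteq W_{\{c,g-c\}}\tau$, which gives (c).

Assume (c). Any point of the stratum lifts to some $\A_{I,y}$ with
$y\in W_{\{c,g-c\}}\tau$. There $V^2M_c=VM_{c+g}=pM_c$, so all slopes are $1/2$.
\end{proof}

\begin{remark}
The argument also shows that the least slope $a/b$ occurring on an arbitrary
stratum $\A_{J,\overline x}$ equals $\lim_n f^n(j)/(2gn)$. Indeed, the proof of
lemma \ref{lem:bound} with $\Phi=p^{-a}V^b$, together with proposition
\ref{prop:key}, gives $f^{bn}(j)\ge j+2ga(n-2g)$. On the other hand there are
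$V\in C$ and $0\ne v\in L_j$ with $V^bv=p^av$, so
$f^{bn}(j)\le\lev(v)+2gan$. For example, if $g=3$, $J=I$ and $x=s_2s_3\tau$,
then $f$ acts by $0\mapsto1\mapsto3\mapsto6$, and the least slope is $1/3$.
\end{remark}

\subsection{The structure of the strata}

Let $c\le g/2$ with $c,g-c\in J$. Put $D=\pm c+g\Z$ and
$\Sigma_c=\A_{\{c,g-c\},\overline\tau}$. For a point $z\in\Sigma_c$, identify
its Dieudonn\'e chain with $(L_a)_{a\in D}$. Then $VL_a=FL_a=L_{a+g}$ for
$a\in D$. The stabilizer of this chain in $\Sp(N)$ has reductive quotient
\[
\Gc=\Sp(L_{-c}/L_c)\times\GL(L_c/L_{g-c})\times\Sp(L_{g-c}/L_{g+c}),
\]
with Weyl group $W_{\{c,g-c\}}$. Conjugation by $F$ induces a Frobenius map
$\sigma'$ on $\Gc$, which exchanges the outer factors and sends the type $J$ to
$g-J$. Other choices of $z$ and of the identification change $F$ by an element
of the stabilizer, so by Lang's theorem they give an isomorphic pair
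$(\Gc,\sigma')$. The variety $\mathcal P_{g-J}$ of parabolic subgroups of type
$g-J$ in $\Gc$ parametrizes the chains of that type which refine
$(L_a)_{a\in D}$.

\begin{prop}\label{prop:fibre}
The images of the Hodge filtrations define an isomorphism from the reduced
fibre of $\A_J\to\A_{\{c,g-c\}}$ over $z$ onto $\mathcal P_{g-J}$. On points
it is $(M_j)_j\mapsto(VM_j)_j$.
\end{prop}

\begin{proof}
Let $a<b$ be consecutive elements of $D$. Since $b-a\le g$, both $F$ and $V$
vanish on $L_a/L_b$. So $\ker(A_a\to A_b)\cong\alpha_p^{b-a}$, and the
cotangent space of this group is $VL_a/VL_b$.

An $S$-valued point of the fibre is determined by the finite locally free
subgroups $H_j=\ker(A_{a}\to A_j)$, for $a<j<b$, of these constant groups. Such
a subgroup has height at most one. Hence its cotangent module is locally free,
and as a quotient of $\OO_S\otimes_k VL_a/VL_b$ it determines the subgroup
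\cite[Exp.~VII$_{\mathrm A}$, section 7]{SGA}. The kernel of this quotient map
is the image of $\omega(A_j)$. So the Hodge filtrations define a monomorphism
from the fibre to a product of varieties of flags in the spaces $VL_a/VL_b$. It
is a closed immersion, because the fibre is proper.

Every lattice between $L_b$ and $L_a$ is stable under $F$ and $V$. So the points
of the fibre are all the chains of type $J$ that refine $(L_a)_{a\in D}$, and
$V$ maps them bijectively to the points of $\mathcal P_{g-J}$. Two reduced closed
subschemes with the same points coincide.
\end{proof}

\begin{thm}\label{thm:DL}
The set $\Sigma_c$ is finite and equals $\pi_{\{c,g-c\},I}(\A_{I,\tau})$. If
$x=w\tau$ with $w\in W_{\{c,g-c\}}$, then proposition \ref{prop:fibre} gives an
isomorphism
\[
\A_{J,\overline x}\ \xrightarrow{\ \sim\ }\
\Sigma_c\times X_{\Gc,\,g-J}\bigl(\overline{w^{-1}},\sigma'\bigr).
\]
\end{thm}

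\begin{proof}
If $P\in\mathcal P_{g-J}$ is the stabilizer of $(VM_j)_j$, then $\sigma'P$ is the
stabilizer of $(FVM_j)_j$, that is, of $(M_j)_j$. By \eqref{eq:KR}, the point lies in
$\A_{J,\overline x}$ if and only if the pair of chains $(VM_j,M_j)_j$ is
isometric to $(wL_{j+g},L_j)_j$. Such an isometry fixes the $L_a$ with $a\in D$,
so the condition says that $\inv(P,\sigma'P)=\overline{w^{-1}}$. This
identifies the reduced fibres of $\A_{J,\overline x}\to\Sigma_c$.

For $J=I$ and $w=1$ these fibres are nonempty by Lang's theorem. So $\Sigma_c$ is
the image of the finite set $\A_{I,\tau}$, and $\A_{J,\overline x}$ is the
disjoint union of its reduced fibres.
\end{proof}

\section{EO strata and the canonical filtration}\label{sec:EO}

Let $w\in W_g$ be final and put $x=w\tau$. For $0\le j\le2g$ define
\[
\varphi(j)=g+\#\{1\le i\le g : w(i)\le j\}.
\]
Let $T$ be the smallest subset of $\{0,\dots,2g\}$ that contains $0$ and is
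stable under $\varphi$ and $j\mapsto2g-j$. From now on $J=T\cap I$.

\begin{lem}\label{lem:id}
We have $p(L_j+xL_0)=xL_{\varphi(j)}$ for $0\le j\le 2g$.
\end{lem}

\begin{proof}
The lattice $xL_0=wL_g$ is spanned by $pL_0$ and $e_{w(g+1)},\dots,e_{w(2g)}$.
Adding $L_j$ adds the $e_{w(i)}$ with $1\le i\le g$ and $w(i)>j$. As $w$ is
final, these are the ones with $\varphi(j)-g<i\le g$. So the sum is
$wL_{\varphi(j)-g}=p^{-1}xL_{\varphi(j)}$.
\end{proof}

\begin{thm}\label{thm:EO}
The canonical filtration on $\EO_w$ has type $J$. The projection induces an
isomorphism $\A_{J,\overline{w\tau}}\to\EO_w$, whose inverse equips $A$ with the
canonical filtration of $A[p]$.
\end{thm}

\begin{proof}
Take a point of $\A_{J,\overline{w\tau}}$ and put $H_j=\ker(A_0\to A_j)$ for
$j\in T$. By \eqref{eq:KR} and lemma \ref{lem:id} we have
$p(M_j+VM_0)=VM_{\varphi(j)}$. Applying $V^{-1}$ gives
$FM_j+pM_0=M_{\varphi(j)}$, which means $H_j^+=H_{\varphi(j)}$. Also
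$H_j^\perp=H_{2g-j}$. So $(H_j)_{j\in T}$ is the canonical filtration of
$A_0[p]$, and the canonical type does not depend on the point. Hence the
projection is injective and lands in a single EO stratum. Its image contains
$\pi(\A_{I,w\tau})=\EO_w$, so it is a bijection onto $\EO_w$.

Both schemes are reduced, so it remains to see that the inverse is a morphism.
Apply the operations $H\mapsto H^\perp$ and $H\mapsto H^+$ to the zero subgroup
of the universal abelian scheme over $\EO_w$. The first preserves finite locally
free subgroups by Cartier duality. The second commutes with base change and
yields a finite group scheme with fibres of constant order, which is locally
free because the base is reduced. For the same reason inclusions among these
subgroups can be checked on fibres. They therefore define the required
morphism $\EO_w\to\A_J$.
\end{proof}

\section{Comparison of the two descriptions}

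Keep $w$ and $J$ as in section \ref{sec:EO}. Let $c$ be minimal with $w\in W_c$,
and assume $c\le g/2$. These are the hypotheses under which the isomorphism for
$\EO_w$ is defined in \cite[theorem 2.2]{GH}.

\begin{lem}\label{lem:c}
The set $J$ contains $J_0=\{0,c,g-c\}$.
\end{lem}

\begin{proof}
Let $j$ be the largest element of $T$ with $j\le c$. Since $w$ fixes
$1,\dots,g-c$, we have $\varphi(j)=g+j$. So $T$ contains $g-j$, and also
\[
j'=2g-\varphi(g-j)=\#\{1\le i\le g : w(i)>g-j\}\le c .
\]
Suppose $j<c$. The set $w\{1,\dots,g\}$ contains one element of each pair
$\{i,2g+1-i\}$, hence $j$ elements of $\{g-j+1,\dots,g+j\}$. It also contains
$g+c$. Otherwise it would contain $g-c+1$, and the final element $w$ would lie
in $W_{c-1}$. So $j'>j$, a contradiction. Thus $c$ and $g-c$ are in $T$.
\end{proof}

Let $\Lambda_{g,c}$ be the set of isomorphism classes of $g$-dimensional
superspecial abelian varieties with level structure and a polarization with
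kernel $\alpha_p^{2c}$. Sending a chain to $A_{-c}$, polarized by
$A_{-c}\to A_c$, gives a bijection $\beta\colon\Sigma_c\to\Lambda_{g,c}$.
Indeed, the Dieudonn\'e module $M$ of an element of $\Lambda_{g,c}$ satisfies
$FM=VM\subseteq M^\vee\subseteq M$, and its unique preimage is the chain with
$M_{-c+ng}=V^nM$ and $M_{c+ng}=V^nM^\vee$.

The variety $\mathcal P_{g-J_0}$ is the Lagrangian Grassmannian $\Lag(Q)$ of
$Q=L_{g-c}/L_{g+c}$. So proposition \ref{prop:fibre} identifies the reduced
preimage of $\Sigma_c$ in $\A_{J_0}$ with $\Lambda_{g,c}\times\Lag(Q)$. A point
of it is an isogeny $A_{-c}\to A_0$, and its Lagrangian is the image of
$\omega(A_0)$. The projection to $\A_g$ becomes a morphism
\[
q\colon\Lambda_{g,c}\times\Lag(Q)\to\A_g ,
\]
which sends the isogeny to its target. This is the morphism studied in \cite{Ho}.

Finally, let $h\colon X_{\Gc}(w^{-1},\sigma')\to\Lag(Q)$ take the Lagrangian
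member of the flag in the third factor $\Sp(Q)$ of $\Gc$. The Weyl group of
this factor is $W_c$. So the source of $h$ consists of the triples of Borel
subgroups with
\[
B_1=\sigma'B_3,\qquad B_2=\sigma'B_2,\qquad \inv(B_3,\sigma'^2B_3)=w^{-1}.
\]
A rational $B_2$ exists by Lang's theorem, so the image of $h$ is $X'(w^{-1})$.

\begin{thm}\label{thm:comp}
The morphism $q$ restricts to an isomorphism from
$\Lambda_{g,c}\times X'(w^{-1})$ onto $\EO_w$. Its inverse and the isomorphism
of theorem \ref{thm:DL} fit into a commutative diagram
\[
\xymatrix{
\A_{I,w\tau}\ar[r]^-{\sim}\ar[d]_{\pi} &
\Sigma_c\times X_{\Gc}(w^{-1},\sigma')\ar[d]^{\beta\times h}\\
\EO_w\ar[r]^-{\sim} & \Lambda_{g,c}\times X'(w^{-1}).
}
\]
\end{thm}

\begin{proof}
The isomorphism of proposition \ref{prop:fibre} is given by the same formula at
every level. So the path through the upper right corner is the restriction of
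$\pi_{J_0,I}$, and its composite with $q=\pi_{\{0\},J_0}$ is $\pi$. This gives
the commutativity, once we know that $q$ is invertible.

By lemma \ref{lem:c}, $\pi_{J_0,I}$ factors through $\A_J$. The map
$\A_{I,w\tau}\to\A_{J,\overline{w\tau}}$ is surjective by theorem \ref{thm:EO},
since $\pi(\A_{I,w\tau})=\EO_w$. We obtain morphisms
\[
\A_{J,\overline{w\tau}}\longrightarrow\Lambda_{g,c}\times X'(w^{-1})
\xrightarrow{\ q\ }\EO_w .
\]
The first is surjective, and the composite is an isomorphism by theorem
\ref{thm:EO}. So the first is a surjective closed immersion into a reduced
scheme, and both are isomorphisms.
\end{proof}

\end{document}
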